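\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,bm,tikz,tikz-cd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\xv}{\mathbf x}
\newcommand{\yv}{\mathbf y}
\newcommand{\bfO}{\mathbf O}
\newcommand{\bfX}{\mathbf X}
\newcommand{\fra}{\mathfrak a}
\newcommand{\fro}{\mathfrak o}
\newcommand{\s}{\mathfrak s}
\newcommand{\HFLR}{\mathrm{HFLR}}
\newcommand{\spinc}{\mathrm{Spin}^c}

\title{Real Link Floer Homology and a Coefficient Sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

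\begin{abstract}
A strongly invertible knot has two real Floer theories, according to whether its
fixed points are marked $O,X$ or $O,O$. Xiao related them by an exact triangle. We
obtain this triangle from the sequence of coefficients given by multiplication by
$u_1+u_2$. The geometric input is that stabilizing a diagram at an $X$-base point
adds a contractible summand, whether or not the point lies on the fixed set. The
same fact extends the comparison to links and shows that the groups do not depend
on the number of base points.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{X1}, Xiao defined invariants of strongly invertible links from the real
Heegaard Floer theory of Guth and Manolescu \cite{GM1}, developing an idea of
Hendricks \cite{H}. For a knot $K$, the auxiliary data $\fra$ consist of an
orientation $\fro$ and a marking of one fixed point by $O$ and the other by $X$. The
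invariants are an $\F[u]$-module $\HFLR^-(K,\fra)$ and a vector space
$\widehat{\HFLR}(K,\fra)$, where $\F=\mathbb Z/2$. In the sequel \cite{X2}, both
fixed points are marked $O$. This yields a free complex over $\F[u_1,u_2]$ with
homology $\HFLR^-_{OO}(K,\fro)$. Its quotients by $u_1+u_2$ and by $(u_1,u_2)$ have
homologies $\HFLR^-_O(K,\fro)$ and $\widehat{\HFLR}_O(K,\fro)$. We reprove the main
comparison theorem of that paper.

\begin{theorem}[Xiao]\label{thm:triangle}
For every strongly invertible knot with auxiliary data $(K,\fra)$ in a closed real
$3$-manifold, and in each real $\spinc$ structure, the two theories form an exact
triangle of $\F[u]$-modules
\[
\begin{tikzcd}
\HFLR^-(K,\fra)\arrow{rr}{(-1,-1/2)} & & \HFLR^-(K,\fra)\arrow{dl}{(0,1/2)}\\
& \HFLR^-_O(K,\fro)\arrow{ul}{(0,0)} &
\end{tikzcd}
\]
The labels are the degrees of the maps for $(M^R,A^R)$, whenever these gradings are
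defined. The groups $\widehat{\HFLR}(K,\fra)$ and $\widehat{\HFLR}_O(K,\fro)$ form an
exact triangle with the same degrees.
\end{theorem}

By their definitions, $\HFLR^-_{OO}$ and $\HFLR^-_O$ already form such a triangle,
the one induced by
\begin{equation}\label{eq:coeff}
0\longrightarrow \F[u_1,u_2]\xrightarrow{\,u_1+u_2\,}\F[u_1,u_2]
\longrightarrow \F[u]\longrightarrow 0 .
\end{equation}
So the point is to see that the two theories agree before $u_1$ and $u_2$ are
identified.

\begin{theorem}\label{thm:iso}
Let $u_1$ be the variable of the fixed point that $\fra$ marks by $O$. In each real
$\spinc$ structure, there is an isomorphism
$\HFLR^-(K,\fra)\cong\HFLR^-_{OO}(K,\fro)$ which preserves relative gradings and
carries the action of $u$ to that of $u_1$. It is induced by a homotopy equivalence
over $\F[u_1]$.
\end{theorem}

This is a case of stabilization invariance (Proposition~\ref{prop:stab}). The other
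case, in which the stabilization takes place off the fixed set, is needed in any
event to know that the groups are independent of the number of base points. One
argument covers both.

\begin{remark}
The proof in \cite[Section~3.2]{X2} is itself brief, and our local diagram and the
relation \eqref{eq:corner} come from it. That proof filters the stabilized complex in
two steps. It identifies each graded piece with the old complex for suitably matched
almost complex structures, and treats the hat version in parallel. Independence of
the number of base points is a further input, taken from \cite{X1}. We identify only
one of the two pieces, at the price of counting one bigon, and we use a single almost
complex structure. Both triangles, their extension to links and that independence
then follow formally. The simplification thus lies in the number of separate
geometric statements required, and not in a new way of counting curves.

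The bigon term is also noted in a remark following the proof in \cite{X2}, and the
cone of $u_1+u_2$ occurs in \cite[Section~2.3]{X2}, but Theorem~\ref{thm:iso} is not
deduced there. Our model is the linked index $0/3$ stabilization of ordinary knot
Floer homology; see \cite[Section~2]{MOS}, \cite[Section~2.1]{BVV} and
\cite[Section~5.2]{OSS}.
\end{remark}

\subsection{Organization}
Section~\ref{sec:stab} proves stabilization invariance. Theorems~\ref{thm:triangle}
and \ref{thm:iso} are deduced in Section~\ref{sub:triangle}, and
Section~\ref{sub:links} treats links and additional base points.

\section{Stabilization at an $X$-base point}\label{sec:stab}

\subsection{Basic setup}
Let $(Y,\tau)$ be a closed real $3$-manifold with a real $\spinc$ structure $\s^R$.
Let $\cH=(\Sigma,\bm\alpha,\bm\beta,\bfO,\bfX)$ be a real Heegaard diagram for an
oriented generalized strongly invertible link. Thus $\tau$ reverses the orientation
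of $\Sigma$, exchanges $\bm\alpha$ with $\bm\beta$, and preserves the sets $\bfO$ and
$\bfX$. Each component of $\Sigma\setminus\bm\alpha$ or $\Sigma\setminus\bm\beta$
contains one point from each of these sets.

Let $\cR(\cH)$ be the polynomial ring over $\F$ with a variable $U_o$ for each
$\tau$-orbit $o\subset\bfO$. Its degree is $(-1,-1/2)$ if $o$ is a point and
$(-2,-1)$ if $o$ is a pair. The complex $C(\cH)$ is free over $\cR(\cH)$ on the
$\tau$-invariant generators $\xv$ with $\s^R(\xv)=\s^R$, and
\[
\partial\xv=\sum_{\yv}\sum_{\phi}\#\widehat{\mathcal M}_R(\phi)\,
\prod_o U_o^{\,n_o(\phi)}\,\yv .
\]
Here $\phi$ runs over the real classes from $\xv$ to $\yv$ with real index
$\mu_R(\phi)=1$ and multiplicity zero on $\bfX$, and $n_o$ is the multiplicity at one
point of $o$.

\begin{convention}\label{conv}
We use the following foundations of the theory.
\begin{enumerate}
\item We count curves in the cylindrical formulation \cite{L}, whose real version is
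in \cite[Section~8]{GM2} and \cite[Section~6]{BGX}. They are embedded invariant curves
in $\Sigma\times[0,1]\times\R$, holomorphic for a symmetric almost complex structure
$J$. All strips $\{p\}\times[0,1]\times\R$ are $J$-holomorphic. Hence the
multiplicities of a curve are non-negative, and its projection to $\Sigma$ avoids the
interior of each region of multiplicity zero. The index adds under disjoint union. For
generic $J$, the moduli spaces of index at most one are regular, so a curve of index
zero consists of trivial strips. An invariant bigon region has real index one and an
odd count \cite[Section~2.3]{GM1}. So does a pair of disjoint bigon regions exchanged
by $\tau$, whose real curves are the ordinary curves of either bigon.

\item When defined, the relative gradings are computed from any real domain $\phi$
from $\xv$ to $\yv$ by $M^R(\xv,\yv)=\mu_R(\phi)-n_{\bfO}(\phi)$ and
$A^R(\xv,\yv)=\frac12(n_{\bfX}(\phi)-n_{\bfO}(\phi))$. Adding $\Sigma$ to $\phi$
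changes neither expression.

\item Diagrams are taken to be strongly admissible. This means that a non-zero
periodic domain $P$ (vanishing on $\bfO$) with $\langle c_1(\s^R),[P]\rangle=2N\ge0$
has a multiplicity greater than $N$. Every based link has such a diagram; the sum
above is then finite and $\partial^2=0$
\cite[Section~3.9]{GM1}, \cite[Section~2.1]{X1}. The homotopy type of $C(\cH)$ over
$\cR(\cH)$ depends only on $\s^R$ and on the link \emph{with its base points}, up to
equivariant isotopy \cite[Theorem~2 and Section~2.3]{GM2}. This last fact serves only
to turn statements about diagrams into statements about links.
\end{enumerate}
\end{convention}

\subsection{The stabilized diagram}

\begin{definition}
Choose $X_0\in\bfX$ and a small disk $D$ around it, with $\tau D=D$ if $X_0$ is fixed
and $\tau D\cap D=\emptyset$ otherwise. Replace $X_0$ by the configuration of
Figure~\ref{fig}: circles $\alpha_0$ and $\beta_0$ meeting twice, a new base point $O$
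in the lens between them, and an $X$-base point in each crescent. If $X_0$ is fixed,
draw this symmetrically. Otherwise, put its $\tau$-image in $\tau D$. Call the result
$\cH^+$, and call the new variable $w$, so that $\cR(\cH^+)=\cR(\cH)[w]$.
\end{definition}

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.62]
\draw[dashed] (0,0) circle (3);
\draw[red,thick] (-1,0) circle (1.5);
\draw[blue,thick] (1,0) circle (1.5);
\fill (0,1.118) circle (2.5pt); \node at (0,1.65) {$a$};
\fill (0,-1.118) circle (2.5pt); \node at (0,-1.7) {$b$};
\node at (0,0) {$O$}; \node at (-1.4,0) {$X$}; \node at (1.4,0) {$X'$};
\node[red] at (-1.4,1.85) {$\alpha_0$}; \node[blue] at (1.4,1.85) {$\beta_0$};
\node at (1.1,-2.2) {$z$}; \node at (3.3,1.5) {$D$};
\end{tikzpicture}
\caption{The stabilization. If $X_0$ is fixed, $\tau$ is the reflection in the
vertical axis. The point $z$ only serves to name a multiplicity.}
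\label{fig}
\end{figure}

The diagram $\cH^+$ represents the same oriented link. Indeed, take coordinates
$(t,h)$ consisting of the horizontal coordinate in $D$ and the height above $\Sigma$.
The move replaces a strand $h=t^3+t$ by $h=t^3-t$, and the family $h=t^3+ct$ is an
isotopy symmetric under $(t,h)\mapsto(-t,-h)$.

Name the points of $\alpha_0\cap\beta_0$ so that the lens runs from $b$ to $a$. If
$X_0$ is not fixed, then $a$, $b$ and the lens will include their $\tau$-images. Since
the new curves miss the old ones, the invariant generators of $\cH^+$ are $a\xv$ and
$b\xv$, for $\xv$ an invariant generator of $\cH$. We first record that the
topological data are unaffected.

\begin{lemma}\label{lem:top}
We have $\s^R(a\xv)=\s^R(b\xv)=\s^R(\xv)$. The map $\xv\mapsto a\xv$ preserves
relative gradings. If $\cH$ is strongly admissible, then so is $\cH^+$.
\end{lemma}

\begin{proof}
The new critical points, and the flow lines through $O$, $a$ and $b$, lie in an
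invariant ball or pair of balls around $D\cup\tau D$. The vector fields defining the
three real $\spinc$ structures \cite[Section~3.7]{GM1} can be taken to agree
elsewhere. The structures then differ by a Real line bundle clutched along the
boundary spheres. Such a bundle is trivial, because an equivariant map from these
spheres to $S^1$ has the form $\pm e^{i\theta}$ with $\theta\circ\tau=-\theta$, and so
extends over the balls.

Given a real domain from $\xv$ to $\yv$, subtract a multiple of $\Sigma$ to make it
vanish at $X_0$. It is now also a domain from $a\xv$ to $a\yv$, with the same index
and the same $n_{\bfO}$ and $n_{\bfX}$.

A periodic domain of $\cH^+$ is $P+E$, where $P$ is periodic for $\cH$ and $E$ is a
combination of the disks bounded by the new curves. It has the homology class of $P$
and takes every value that $P$ takes, which settles the case $P\ne0$. If $P=0$, the
class is zero. As $E$ vanishes on each lens, it takes opposite values on the two
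adjacent crescents, so it has a positive multiplicity unless it is zero.
\end{proof}

\subsection{The stabilized complex}
The two diagrams have the same surface, so we can fix one $J$ which is generic for
both.

\begin{lemma}\label{lem:diff}
In $C(\cH^+)$ we have
\[
\partial(a\xv)=a\,\partial\xv,\qquad
\partial(b\xv)=w\,a\xv+(\text{terms not involving }w).
\]
\end{lemma}

\begin{proof}
Put $\epsilon(a\xv)=0$ and $\epsilon(b\xv)=1$. Let $\gamma$ be a curve counted by
$\partial$, from $\xv^+$ to $\yv^+$. Two opposite quadrants at $b$ contain $X$-base
points, and the other two contain $O$ and $z$. The corner condition at $b$ therefore
reads
\begin{equation}\label{eq:corner}
n_O+n_z=\epsilon(\xv^+)-\epsilon(\yv^+).
\end{equation}
The lemma concerns only the curves with $\epsilon(\xv^+)=0$ or $n_O>0$. For these
$n_O\ge\epsilon(\xv^+)$, so \eqref{eq:corner} forces $n_z=\epsilon(\yv^+)=0$ and
$n_O=\epsilon(\xv^+)$.

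As $n_z=0$, the projection of $\gamma$ avoids the boundary of $D\cup\tau D$. Thus
$\gamma$ is the disjoint union of a curve $\gamma'$ for $\cH$ missing $\bfX$ and a
curve $\gamma''$ whose domain is $\epsilon(\xv^+)$ times the lens. If $\xv^+=a\xv$,
then $\gamma''$ is trivial at $a$ and $\gamma'$ is counted by $\partial\xv$.
Conversely, each curve counted by $\partial\xv$ avoids $D\cup\tau D$, so we can add
this trivial curve to it. This gives the first formula. If $\xv^+=b\xv$, then
$\gamma''$ has index one. Hence $\gamma'$ is trivial, and the lens contributes
$w\,a\xv$.
\end{proof}

\begin{proposition}\label{prop:stab}
The map $i\colon C(\cH)\to C(\cH^+)$, $\xv\mapsto a\xv$, is a homotopy equivalence of
complexes over $\cR(\cH)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:diff}, $i$ is a chain map and
\[
\partial(w^kb\xv)=w^{k+1}a\xv+(\text{terms of degree $k$ in }w).
\]
In the $\cR(\cH)$-basis $\{w^ka\xv,\,w^kb\xv\}_{k\ge0}$, we may therefore replace each
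$w^{k+1}a\xv$ by $\partial(w^kb\xv)$; this change is unitriangular for the degree in
$w$. The new basis displays $C(\cH^+)$ as the direct sum of $i(C(\cH))$ and the
contractible two-term complexes spanned by $w^kb\xv$ and $\partial(w^kb\xv)$.
\end{proof}

\section{Comparison of the two theories}

\subsection{The exact triangle}\label{sub:triangle}

\begin{proof}[Proof of Theorems~\ref{thm:iso} and \ref{thm:triangle}]
Take a diagram $\cH$ for $(K,\fra)$ with just two base points, both fixed, and
stabilize it at the $X$-base point. Then $\cH^+$ is a minimal $OO$-diagram for
$(K,\fro)$, with $w=u_2$. The complexes $C=C(\cH)$ and $C^+=C(\cH^+)$ compute
$\HFLR^-(K,\fra)$ and $\HFLR^-_{OO}(K,\fro)$. So Theorem~\ref{thm:iso} is
Proposition~\ref{prop:stab} together with Lemma~\ref{lem:top}.

Tensoring \eqref{eq:coeff} with the free complex $C^+$ gives the exact sequence
\[
0\longrightarrow C^+\xrightarrow{\,u_1+u_2\,}C^+\longrightarrow
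C^+/(u_1+u_2)\longrightarrow0 .
\]
Pass to homology and identify $H_*(C^+)$ with $H_*(C)$ by $i$. This is the minus
triangle. The sequence consists of free $\F[u_1]$-modules, so it remains exact modulo
$u_1$, and $i$ remains a homotopy equivalence. This gives the hat triangle.

Finally, the sequence has maps of degrees $(-1,-1/2)$ and $(0,0)$, so its connecting
map has degree $(-1,0)-(-1,-1/2)=(0,1/2)$. Normalize the relative gradings of $C^+$ as
in \cite[Section~3.2]{X2}, giving $b\xv$ the bigrading of $\xv$. The lens shows that
$i$ then has degree $(0,1/2)$. After the identification by $i$, the three degrees
become $(-1,-1/2)$, $(0,1/2)$ and $(0,0)$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:iso} applies to either marking of the fixed points. The two groups
$\HFLR^-(K,\fra)$ are therefore the same relatively bigraded vector space
$\HFLR^-_{OO}(K,\fro)$, with $u$ acting as $u_1$ in one case and as $u_2$ in the
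other. The horizontal arrow of the minus triangle is the difference of these actions.
\end{remark}

\subsection{Links and additional base points}\label{sub:links}
Let $(L,\fra)$ be a generalized strongly invertible link with auxiliary data, having
$l$ components preserved by $\tau$. The link version of the triangle in
\cite[Section~3.2]{X2} is a cube of dimension $l$, which here becomes a Koszul complex.

\begin{corollary}
The group $\HFLR^-_O(L,\fro)$ is the homology of an $l$-dimensional cube of complexes,
each vertex of which computes $\HFLR^-(L,\fra)$. The same holds for the collapsed and
hat versions.
\end{corollary}

\begin{proof}
Stabilize a minimal diagram $\cH$ for $(L,\fra)$ at its $l$ fixed $X$-base points.
This gives a free complex $C^+$ over $\cR(\cH)[w_1,\dots,w_l]$, homotopy equivalent to
$C(\cH)$ over $\cR(\cH)$ by Proposition~\ref{prop:stab}. If $u_j$ is the old variable
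on the $j$-th invariant component, the elements $t_j=u_j+w_j$ are polynomial
generators over $\cR(\cH)$. Hence the cube with vertices $C^+$ and edges $t_j$ is
quasi-isomorphic to $C^+/(t_1,\dots,t_l)$, whose homology is $\HFLR^-_O(L,\fro)$. Both
assertions survive any change of the base ring $\cR(\cH)$, which gives the other
versions. The partial quotients by some of the $t_j$ compute the mixed groups of
\cite{X2}, by Proposition~\ref{prop:stab} applied to the remaining components.
\end{proof}

Lastly, we pass from invariants of based links, as in Convention~\ref{conv}(3), to the
link invariants of \cite{X2}.

\begin{corollary}
Let $\cH$ be any $OO$-diagram for $(L,\fro)$. Let $\cR_0\subset\cR(\cH)$ be generated
by the variables of the fixed base points and by one chosen variable for each pair of
exchanged components. The homotopy type of $C(\cH)$ over $\cR_0$ is independent of
$\cH$ and of these choices. In particular, so are $\HFLR^-_{OO}$, $\HFLR^-_O$ and
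$\widehat{\HFLR}_O$.
\end{corollary}

\begin{proof}
Fix a minimal $OO$-diagram $\cH_0$, so that $\cR(\cH_0)=\cR_0$. A stabilization at a
pair of $X$-base points adds one orbit of $O$'s and one orbit of $X$'s to any desired
component or pair of components. Repeating this, and sliding base points along $L$, we
reach the based link of $\cH$, with the $O$'s of $\cH_0$ at the fixed and chosen
points. Proposition~\ref{prop:stab} and Convention~\ref{conv}(3) now give
$C(\cH)\simeq C(\cH_0)$ over $\cR_0$. The three groups are the homologies of this
complex and of its quotients by ideals of $\cR_0$.
\end{proof}

\end{document}
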